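\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Horn}{\operatorname{Horn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}

\numberwithin{equation}{section}

\title{Galleries, spherical functions and structure constants for all finite reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

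\begin{document}

\maketitle

\begin{abstract}
Schwer expressed the monomial coefficients and the structure constants of Hall--Littlewood polynomials as positive sums over folded galleries. We extend both formulas from Weyl groups to all finite reflection groups, replacing the parameters of the Hecke algebra by an invariant measure on the set of walls. For the non-discrete measures, which are the new cases, we also determine the support of the product formula. It is a convex polyhedral cone, for which we give inequalities. In types $H_3$, $H_4$ and $I_2(m)$ it is a linear slice of the Horn cone of type $D_6$, $E_8$ and $A_{m-1}$ respectively.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $W$ be an irreducible finite reflection group acting on a Euclidean space $V$ of dimension $l$. We normalize its roots $\Phi$ by $(\alpha,\alpha)=2$ and fix simple roots $\alpha_1,\dots,\alpha_l$. They determine the positive roots $\Phi^+$ and the closed dominant chamber $\kc$. We put $N=|\Phi^+|$. A vector $\lambda\in V$ is also regarded as the linear function $\xi\mapsto(\lambda,\xi)$ on $V\otimes\IC$, so that $e^\lambda$ is an entire function.

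Suppose first that $W$ is a Weyl group. Attach a positive parameter $d(H)$ to each wall $H$ of the affine Weyl group, in an invariant way. These data define a spherical Hecke algebra. The Satake transforms $P_\lambda$ of its standard basis elements are Macdonald's spherical functions, and for equal parameters they are multiples of the Hall--Littlewood polynomials. Building on the galleries of Gaussent and Littelmann~\cite{GL05}, Schwer~\cite{Sch06} found positive formulas for the expansion of $P_\lambda$ in the $e^\mu$ and for the expansion of $P_\lambda P_\mu$ in the $P_\nu$; see also Ram~\cite{Ram06}. These formulas have since been compressed~\cite{GL12} and extended to Macdonald polynomials~\cite{RY11,Yip12}, to Kac--Moody groups~\cite{GR14} and to parahoric Hecke algebras~\cite{Hai23}. All these extensions need a crystallographic root system.

Here we remove that hypothesis. We read $d$ as a measure on the set of hyperplanes parallel to the mirrors of $W$, invariant under the reflections in its own support. Such a \emph{wall measure} is either \emph{discrete}, which is Schwer's situation, or \emph{continuous} (lemma~\ref{le:dichotomy}). In the continuous case the hyperplanes $(\alpha,\cdot)=c$ carry the measure $k_\alpha\,dc$, where $k$ is any positive $W$-invariant function on $\Phi$, and $W$ is arbitrary. The spherical functions are then
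\begin{equation}\label{eq:defP}
P_\lambda=\frac1{|W|}\sum_{w\in W}w\Big(e^\lambda\prod_{\alpha\in\Phi^+}\Big(1+\frac{k_\alpha}{\alpha}\Big)\Big),\qquad\lambda\in\kc .
\end{equation}
As functions of $\lambda$ they are the Bethe wave functions of the Bose gas with delta interaction~\cite{GS79,HO97}.

Let $X$ be the group of translations preserving $d$; it is a lattice or all of $V$. Put $X_+=X\cap\kc$. To state the results uniformly we use the normalization
\[
\omega_\lambda(\xi)=P_\lambda(\xi+\rho)/P_\lambda(\rho),\qquad\lambda\in X_+ .
\]
In the continuous case $\rho=\frac12\sum_{\alpha\in\Phi^+}k_\alpha\alpha$; for the discrete case see section~\ref{sec:galleries}.

A \emph{random gallery of type $\lambda$} follows one rule for all wall measures. It starts in a random direction and goes straight on, except that it may fold at a wall which it meets in the negative direction. It passes a set of such walls of total mass $m$ without folding with probability $e^{-m}$. A \emph{random confined gallery} obeys the same rule, but always folds when it would otherwise leave $\kc$. The end point of a gallery $\sigma$ is its weight $\wt(\sigma)$. The precise definitions are given in section~\ref{sec:galleries}.

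\begin{theorem}\label{th:expansion}
For every wall measure and every $\lambda\in X_+$ we have
$\omega_\lambda=\IE\big[e^{\wt(\sigma)}\big]$,
where $\sigma$ is the random gallery of type $\lambda$ starting at $0$.
\end{theorem}

\begin{theorem}\label{th:product}
For every wall measure and all $\lambda,\mu\in X_+$ we have
$\omega_\lambda\,\omega_\mu=\IE\big[\omega_{\wt(\sigma)}\big]$,
where $\sigma$ is the random confined gallery of type $\mu$ starting at $\lambda$.
\end{theorem}

For discrete measures these are the two main theorems of~\cite{Sch06} in a different normalization. For continuous measures the expectations are finite sums of integrals over polytopes of dimension at most $N$ (theorems~\ref{th:L} and~\ref{th:C}). When $W$ is a Weyl group, \eqref{eq:defP} is a scaling limit of Macdonald's spherical functions. For $H_3$, $H_4$ and the non-crystallographic dihedral groups there is no discrete wall measure of which one could take a limit.

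Schwer deduces from his product formula a sufficient condition for a structure constant to be nonzero. For continuous measures we find a condition which is necessary and sufficient. Let $\kt(W)\subset\kc^3$ be the set of triples $(\lambda,\mu,\nu)$ such that $\nu$ lies in the support of the law of $\wt(\sigma)$ in theorem~\ref{th:product}. For a compact connected Lie group $K$ let $\Horn(K)$ be the set of dominant triples $(\lambda,\mu,\nu)$ such that $\nu$ lies in the sum of the adjoint orbits $K\lambda$ and $K\mu$.

\begin{theorem}\label{th:support}
Let the wall measure be continuous. Then $\kt(W)$ is a convex polyhedral cone which does not depend on $k$. If $W$ is the Weyl group of $K$, it equals $\Horn(K)$. If $W$ has type $H_3$, $H_4$ or $I_2(m)$, then
\[
\kt(W)=\Horn(K)\cap V^3
\]
with $K$ of type $D_6$, $E_8$ or $A_{m-1}$ respectively, where $V$ is embedded in the Cartan subspace of $K$ as in example~\ref{ex:unfoldings}.
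\end{theorem}

Theorem~\ref{th:inequalities} lists inequalities for $\kt(W)$ in terms of $W$ and its maximal parabolic subgroups alone. For Weyl groups the link between folded paths and the Horn cone is known from the work of Littelmann~\cite{Lit94} and of Kapovich and Millson~\cite{KM08}, and we use it. Belkale and Kumar~\cite{BK10} showed that the Horn cones of types $B$ and $C$ are slices of those of type $A$; theorem~\ref{th:support} is a non-crystallographic counterpart of their result. For dihedral groups Berenstein and Kapovich~\cite{BK11} determined the side lengths of triangles in non-discrete affine buildings. That approach is not available in types $H_3$ and $H_4$, where there are no thick spherical buildings.

The role of the Schur polynomials is played by
$S_\lambda=\sum_{w\in W}\det(w)e^{w\lambda}\big/\prod_{\alpha\in\Phi^+}\alpha$,
and that of the LS-galleries by the galleries with $N$ folds. We call the latter \emph{maximal} and measure them with $k\equiv1$, as in definition~\ref{de:galleries} but without the averaging factor in front.

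\begin{corollary}\label{co:maximal}
Let the wall measure be continuous.
\begin{enumerate}
\item The law of $\wt(\sigma)$ in theorem~\ref{th:expansion} has the convex hull of $W\lambda$ as its support.
\item Let $\lambda,\mu\in\kc$ be regular. Then $S_\lambda$ is the integral of $e^{\wt(\sigma)}$ over the maximal galleries of type $\lambda$, and $S_\lambda S_\mu$ is the integral of $S_{\wt(\sigma)}$ over the maximal confined galleries of type $\mu$ starting at $\lambda$. The resulting measure on $\kc$ has support $\{\nu\mid(\lambda,\mu,\nu)\in\kt(W)\}$.
\end{enumerate}
\end{corollary}

Positive integral formulas for $S_\lambda$ and $S_\lambda S_\mu$, valid for all finite reflection groups, were first obtained by Biane, Bougerol and O'Connell~\cite{BBO09} from continuous crystals and Brownian motion. Thus their setting is the limit $k\to\infty$ of ours, and the new point in part~2 is the description of the support. For discrete wall measures the support involves the saturation problem, about which we prove nothing new.

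Sections~\ref{sec:walls} and~\ref{sec:hecke} treat wall measures and Hecke operators, and section~\ref{sec:galleries} defines galleries. The two formulas are proved in sections~\ref{sec:satake} and~\ref{sec:structure}. We follow Schwer's plan, with a differential equation in place of his recursion for the alcove basis. Sections~\ref{sec:paths} and~\ref{sec:support} determine the support.

\section{Wall measures}
\label{sec:walls}

For $\alpha\in\Phi$ and $c\in\IR$ let $H_{\alpha,c}=H_{-\alpha,-c}$ be the hyperplane $(\alpha,\cdot)=c$. The $H_{\alpha,0}$ are the mirrors of $W$.

\begin{definition}
A \emph{wall measure} is a positive measure $d$ on the set of all $H_{\alpha,c}$ with two properties. Its restriction $d_\alpha$ to each family $(H_{\alpha,c})_{c\in\IR}$ is a Radon measure on $\IR$ with $\{0\}\subsetneq\supp d_\alpha$. It is invariant under the reflection in each hyperplane of its support. These hyperplanes are called \emph{walls}.
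\end{definition}

\begin{lemma}\label{le:dichotomy}
Exactly one of the following holds.
\begin{enumerate}
\item The walls are those of an affine Weyl group with finite part $W$, and $d$ is a positive invariant function on them.
\item We have $d_\alpha=k_\alpha\,dc$ for a positive $W$-invariant function $k$ on $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed set $\supp d_\alpha$ contains $0$ and is stable under $(c,c')\mapsto2c'-c$. If $0$ is not isolated, the set is therefore $\IR$. Otherwise it is $a\IZ$, where $a$ is its least positive element. Suppose that it is $\IR$ for one root $\alpha$. Then $d$ is invariant under all translations along the roots in $W\alpha$. These span $V$, so we are in the second case. If this happens for no root, the walls form a locally finite arrangement for which $0$ is a special point, and we are in the first case by~\cite[VI.2.5]{Bou68}.
\end{proof}

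\section{Hecke operators}
\label{sec:hecke}

In this section $d$ is continuous. Write $s_i=s_{\alpha_i}$ and $k_i=k_{\alpha_i}$. On entire functions define the continuous operators
\[
T_if=s_if+k_i\,\frac{f-s_if}{\alpha_i}.
\]
On polynomials they give the action of $W$ in the polynomial representation of the graded Hecke algebra, which exists for every finite reflection group (see~\cite{KR02}). So $s_i\mapsto T_i$ extends to a representation $w\mapsto T_w$ of $W$. Under the Laplace transform the $T_i$ correspond to the integral-reflection operators of~\cite{GS79,HO97}.

The operator $T_i$ fixes every $s_i$-invariant function and commutes with multiplication by it. For $\mu\in V$ we have $T_i\circ\mu=(s_i\mu)\circ T_i+k_i(\alpha_i,\mu)$. Induction on the length of $w$ gives
\begin{equation}\label{eq:commutation}
T_w\circ\mu=(w\mu)\circ T_w+\sum_{\alpha>0,\ w\alpha<0}k_\alpha(\alpha,\mu)\,T_{ws_\alpha}.
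\end{equation}
Let $\one=|W|^{-1}\sum_wT_w$.

\begin{lemma}\label{le:symmetrizer}
For $\lambda\in\kc$ we have $P_\lambda=\one e^\lambda$.
\end{lemma}

\begin{proof}
Write $\one=\sum_ww\circ a_w$ with rational functions $a_w$. We have $(T_i-1)\one=0$ and $T_i-1=(1-k_i/\alpha_i)(s_i-1)$. Hence $s_i\one=\one$, and $a_w$ does not depend on $w$. Only $T_{w_0}$ contributes to the coefficient of the longest element $w_0$. From $T_i=s_i\circ(1+k_i/\alpha_i)+k_i/\alpha_i$ we get $a_{w_0}=|W|^{-1}\prod_{\alpha>0}(1+k_\alpha/\alpha)$.
\end{proof}

For $v=w\mu$ with $\mu\in\kc$ put $E_v=T_we^\mu$. This does not depend on $w$, because the stabilizer of $\mu$ is generated by simple reflections. We have
\begin{equation}\label{eq:E}
E_0=1,\qquad T_iE_v=E_{s_iv},\qquad P_\mu=\frac1{|W\mu|}\sum_{v\in W\mu}E_v .
\end{equation}
For $\beta\in\Phi^+$ define the \emph{folding rate} $r_\beta(v)=k_\beta\max\{0,-(\beta,v)\}$.

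\begin{lemma}\label{le:ode}
For $v\in V$ and $t\ge0$ we have
\[
\frac{d}{dt}E_{tv}=v\,E_{tv}+\sum_{\beta\in\Phi^+}r_\beta(v)\,E_{t\,s_\beta v}.
\]
\end{lemma}

\begin{proof}
Write $v=w\mu$ and apply~\eqref{eq:commutation} to $e^{t\mu}$. With $\beta=-w\alpha$ we have $ws_\alpha\mu=s_\beta v$ and $(\alpha,\mu)=-(\beta,v)$. The positive roots $\beta$ with $w^{-1}\beta<0$ satisfy $(\beta,v)\le0$, and they include all those with $(\beta,v)<0$.
\end{proof}

\section{Galleries}
\label{sec:galleries}

Let $d$ be continuous. There are no alcoves in this case, so a gallery is a path.

\begin{definition}\label{de:galleries}
Let $\mu\in\kc$.
\begin{itemize}
\item A \emph{gallery of type $\mu$} is a continuous piecewise linear path $p:[0,1]\to V$ with an initial direction $v_0\in W\mu$ and with \emph{folds} at times $0<u_1<\dots<u_m<1$. At time $u_j$ the incoming direction $v_j^-$ is replaced by $s_{\beta_j}v_j^-$, where $\beta_j\in\Phi^+$ and $(\beta_j,v_j^-)<0$. Its weight is $p(1)$. The set of these galleries with $p(0)=0$ is denoted by $\Gamma_\mu$.
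\item A \emph{confined gallery} starts at a point $\lambda\in\kc$ and has, besides its folds, the following forced changes of direction. Whenever the position $p$ and the direction $v$ satisfy $(\alpha_i,p)=0>(\alpha_i,v)$, we replace $v$ by $s_iv$, repeatedly if necessary. We call this a \emph{bounce}. Between two folds such a gallery is thus the image of a straight line under the projection $V\to\kc$. The set of confined galleries is denoted by $\Gamma_{\lambda,\mu}$.
\item In both cases a gallery is determined by $v_0$, the $\beta_j$ and the $u_j$. We give $\Gamma_\mu$ and $\Gamma_{\lambda,\mu}$ the measure
\[
d\sigma=\frac1{|W\mu|}\prod_{j=1}^m r_{\beta_j}(v_j^-)\,du_j .
\]
\end{itemize}
\end{definition}

Each fold or bounce lowers the direction strictly in the Bruhat order on $W\mu$, in which $\mu$ is the least element. So there are at most $N$ of them. The next two sections prove the following formulas.

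\begin{theorem}\label{th:L}
For $\lambda\in\kc$ we have $\displaystyle P_\lambda=\int_{\Gamma_\lambda}e^{\wt(\sigma)}\,d\sigma$.
\end{theorem}

\begin{theorem}\label{th:C}
For $\lambda,\mu\in\kc$ we have $\displaystyle P_\lambda P_\mu=\int_{\Gamma_{\lambda,\mu}}P_{\wt(\sigma)}\,d\sigma$. The image $C_{\lambda\mu}$ of $d\sigma$ under $\wt$ is the only compactly supported finite signed measure on $\kc$ with $P_\lambda P_\mu=\int P_\nu\,dC_{\lambda\mu}(\nu)$.
\end{theorem}

The random gallery, confined or not, has a uniformly distributed initial direction and folds along $\beta$ at the rate $r_\beta(v)$. This rate is the mass of the walls $H_{\beta,c}$ met in the negative direction per unit of time. Since $\sum_{\beta>0}k_\beta|(\beta,v)|=2(\rho,\mu)$ for $v\in W\mu$, the total rate is $\sum_\beta r_\beta(v)=(\rho,\mu-v)$. Integrating it along the path, we find that the law of the random gallery is
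\begin{equation}\label{eq:law}
e^{(\rho,\;p(1)-p(0)-\mu)}\,d\sigma .
\end{equation}
This law has total mass $1$, so theorem~\ref{th:L} gives $P_\lambda(\rho)=e^{(\rho,\lambda)}$. Evaluating theorems~\ref{th:L} and~\ref{th:C} at $\xi+\rho$ now yields the continuous case of theorems~\ref{th:expansion} and~\ref{th:product}.

\medskip

Let now $d$ be discrete. We use the notation of~\cite{Sch06} for the lattice $X$ and the parameters $q_s=e^{d(H)}$, where $H$ is the wall of $s$. In particular $W_\lambda(q)$ is the Poincar\'e polynomial of the stabilizer of $\lambda$, and $n^\lambda$ is the minimal element of the double coset of the translation by $\lambda$. We have $P_\lambda=\sum_{\mu\in X}q_\mu^{-1}L_{\lambda\mu}e^\mu$ and $P_\lambda P_\mu=\sum_\nu q_{\lambda-\nu}^2C_{\lambda\mu}^\nu P_\nu$. The vector $\rho$ is defined by $e^{(\rho,\mu)}=q_\mu$.

The random gallery of type $\mu$ is a gallery of alcoves whose type is a reduced word for $n^\mu$. Its initial direction $\iota(\sigma)$ is $w\in W$ with probability $q_{w_0w}/W(q)$. At a step of type $s$ in the negative direction it folds with probability $1-q_s^{-1}$. For the confined gallery starting at $\lambda$ we replace the first alcove by its dominant $W_\lambda$-conjugate, and we always fold at the walls of $\kc$. In terms of Schwer's weights $L_\sigma$ and $C_\sigma$ the two laws are
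\[
\frac{q_{w_0\iota(\sigma)}L_\sigma}{W(q)\,q_{n^\mu}}
\qquad\text{and}\qquad
W_\lambda(q^{-1})\,\frac{q_{w_0\iota(\sigma)}C_\sigma}{W(q)\,q_{n^\mu}} .
\]
Put $Z_\mu=q_{n^\mu}W(q)/W_\mu(q)=q_\mu^2W(q^{-1})/W_\mu(q^{-1})$. Theorems 4.4 and 4.10 of~\cite{Sch06} state that
\[
L_{\lambda\mu}=\frac1{W_\lambda(q)}\sum_{\wt(\sigma)=\mu}q_{w_0\iota(\sigma)}L_\sigma,
\qquad
C_{\lambda\mu}^\nu=\frac{W_\nu(q^{-1})}{W_\mu(q)}\sum_{\wt(\sigma)=\nu}q_{w_0\iota(\sigma)}C_\sigma,
\]
where the sums run over the galleries of theorems~\ref{th:expansion} and~\ref{th:product}. Equivalently,
\[
L_{\lambda\mu}=Z_\lambda\,\IP(\wt(\sigma)=\mu),\qquad
q_{\lambda-\nu}^2C_{\lambda\mu}^\nu=\frac{Z_\lambda Z_\mu}{Z_\nu}\,\IP(\wt(\sigma)=\nu).
\]
In particular $P_\lambda(\rho)=Z_\lambda$, and we obtain the discrete case of theorems~\ref{th:expansion} and~\ref{th:product}. From now on $d$ is continuous.

\section{Satake coefficients}
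\label{sec:satake}

For $u\in[0,1]$ and $p,v\in V$ put $F(u,p,v)=e^pE_{(1-u)v}$. Along a straight line $p(u)$ with direction $v$, lemma~\ref{le:ode} gives
\begin{equation}\label{eq:derivative}
\frac d{du}F(u,p(u),v)=-\sum_{\beta\in\Phi^+}r_\beta(v)\,F(u,p(u),s_\beta v).
\end{equation}

\begin{proof}[Proof of theorem~\ref{th:L}]
Integration of~\eqref{eq:derivative} yields
\[
F(u_0,p(u_0),v)=e^{p(1)}+\sum_{\beta\in\Phi^+}\int_{u_0}^1r_\beta(v)\,F(u,p(u),s_\beta v)\,du .
\]
Start with $F(0,0,v)=E_v$ and substitute this identity into itself. After at most $N+1$ steps no $F$ is left. The terms with $m$ integrations are the contributions of the galleries with initial direction $v$ and $m$ folds. Now average over $v\in W\lambda$ and use~\eqref{eq:E}.
\end{proof}

\begin{remark}
The proof works for all real $k$, but the resulting measure is positive for all $\lambda$ only if $k\ge0$. Indeed, for regular $\lambda$ its restriction to the open edge between $\lambda$ and $s_i\lambda$ is $k_i$ times a positive multiple of Lebesgue measure.
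\end{remark}

\section{Structure constants}
\label{sec:structure}

\begin{proof}[Proof of theorem~\ref{th:C}]
Put $\bar F=\one F$. By lemma~\ref{le:symmetrizer} we have $\bar F(1,p,v)=P_p$ for $p\in\kc$. Multiplication by the invariant function $P_\mu$ commutes with $\one$, so~\eqref{eq:E} gives
\begin{equation}\label{eq:start}
P_\lambda P_\mu=\one(e^\lambda P_\mu)=\frac1{|W\mu|}\sum_{v\in W\mu}\bar F(0,\lambda,v).
\end{equation}
If $(\alpha_i,p)=0$, then $T_i$ commutes with $e^p$, and hence $F(u,p,s_iv)=T_iF(u,p,v)$. As $\one T_i=\one$, a bounce does not change $\bar F$.

Let $p(u)$ be a path in $\kc$ which bounces but does not fold, and let $v(u)$ be its direction. Then $\bar F(u,p(u),v(u))$ is continuous in $u$ and satisfies~\eqref{eq:derivative} between the bounces. Therefore
\[
\bar F(u_0,p(u_0),v(u_0))=P_{p(1)}+\sum_{\beta\in\Phi^+}\int_{u_0}^1r_\beta(v(u))\,\bar F(u,p(u),s_\beta v(u))\,du .
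\]
Iterating this identity in~\eqref{eq:start} proves the formula.

For uniqueness, suppose that $\int P_\nu\,d\eta(\nu)=0$ for a compactly supported finite signed measure $\eta\ne0$ on $\kc$. Let $R$ be the largest norm of a point of its support, and let $A=\{y\in V\mid|y|^2\ge R^2-\varepsilon\}$. By theorem~\ref{th:L} and the injectivity of the Laplace transform, the image of $d\sigma\,d\eta(\nu)$ under $\wt$ is zero. The galleries without folds contribute the $W$-average of $\eta$, whose total variation on $A$ is $|\eta|(A)>0$.

Consider a gallery of type $\nu\in\supp\eta$ with at least one fold, and put $a=|(\beta_1,v_0)|$. Every fold increases the pairing of the direction with $\rho$. So all directions after the first fold have distance at least $ca$ from $v_0$, where $c>0$ depends only on $\rho$. It follows that
\[
|\nu|^2-|\wt(\sigma)|^2=\frac12\int_0^1\!\!\int_0^1|v(u)-v(u')|^2\,du\,du'\ge c^2a^2u_1(1-u_1).
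\]
If $\wt(\sigma)\in A$, then $\nu\in A$ and $a\min\{u_1,1-u_1\}\le\sqrt\varepsilon/c$. The first fold carries the measure $k_{\beta_1}a\,du_1$, and the other rates are bounded. Hence the folded galleries contribute a total variation $O(\sqrt\varepsilon)\,|\eta|(A)$ on $A$. For small $\varepsilon$ the two contributions cannot cancel.
\end{proof}

\begin{example}
In rank one write $P_a$ for $P_{a\alpha/2}$. Then $P_a=\cosh(a\alpha/2)+k\sinh(a\alpha/2)/\alpha$, and theorem~\ref{th:C} reads
\[
2P_aP_b=P_{a+b}+P_{|a-b|}+k\int_0^{\min\{a,b\}}P_{a+b-2c}\,dc .
\]
\end{example}

\section{Outward paths and unfoldings}
\label{sec:paths}

To study the support we undo the bounces. This leads to a real version of the Hecke paths of~\cite{KM08}. In the next definition and the two lemmas after it, $W$ may be reducible and may have nonzero fixed vectors.

\begin{definition}
An \emph{outward path} for $W$ consists of a starting point $p_0$, directions $v_0,\dots,v_m$, durations $d_0,\dots,d_m\ge0$ with sum $1$, and roots $\beta_1,\dots,\beta_m\in\Phi$. With $p_{j+1}=p_j+d_jv_j$ we require
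\[
v_j=s_{\beta_j}v_{j-1},\qquad(\beta_j,v_{j-1})<0\le(\beta_j,p_j)\qquad(1\le j\le m).
\]
We call $(\beta_j,p_j)$ the \emph{level} of the $j$-th fold and $p_{m+1}$ the end of the path. The path \emph{realizes} $(\lambda,\mu,\nu)\in\kc^3$ if $p_0\in W\lambda$, $v_0\in W\mu$ and $p_{m+1}\in W\nu$.
\end{definition}

The group $W$ acts on outward paths. A fold of level zero can be removed without moving the end: apply $s_{\beta_j}$ to the part of the path before it. If all levels are positive, every small change of the durations gives another outward path.

\begin{lemma}\label{le:outward}
A triple lies in $\kt(W)$ if and only if it is realized by an outward path, and then it is realized by one with at most $N$ folds. In particular $\kt(W)$ is closed and independent of $k$, and $\kt_{\lambda\mu}=\supp C_{\lambda\mu}$ is a finite union of convex polytopes.
\end{lemma}

\begin{proof}
By~\eqref{eq:law}, the triples in $\kt(W)$ are those with $\nu\in\supp C_{\lambda\mu}$. A confined gallery is an outward path with at most $N$ folds, once its bounces are counted as folds of level zero. The triples realized by such paths form a closed set, by compactness; in a limit one omits the folds with $(\beta_j,v_{j-1})=0$. So this set contains $\kt(W)$.

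Conversely, take an outward path and remove its folds of level zero. For generic nearby durations, each root which vanishes at $p_j$ also vanishes on $v_{j-1}$. The projection of the path to $\kc$ is then a confined gallery with folds at the same times; the roots of these folds are positive because their levels are. These galleries form a set of positive measure, and their weights are as close to $\nu$ as we like.

Finally, for fixed $p_0$, $v_j$ and $\beta_j$, the end and the levels are affine functions of the durations.
\end{proof}

\begin{lemma}\label{le:weyl}
If $W$ is the Weyl group of a compact connected group $K$, then $\kt(W)=\Horn(K)$.
\end{lemma}

\begin{proof}
The set $\Horn(K)$ is the closure of the set of rational triples with $V(n\nu)\subset V(n\lambda)\otimes V(n\mu)$ for some $n\ge1$; see~\cite{BS00}. By~\cite{Lit94}, this inclusion holds exactly when some Lakshmibai--Seshadri path of shape $n\mu$ leads from $n\lambda$ to $n\nu$ inside $\kc$. Such a path is an outward path. Conversely, in the second paragraph of the last proof we may perturb $p_0$, $v_0$ and the durations to rational values. The directions of the resulting confined gallery decrease in the Bruhat order and change at rational times. So a multiple of it is a Lakshmibai--Seshadri path.
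\end{proof}

We return to an irreducible $W$ and relate it to a Weyl group. The embeddings used for this are classical; see~\cite{Lus83,Shc88}.

\begin{definition}
An \emph{unfolding} of $W$ is a Weyl group $\tilde W$ acting on a space $\tilde V\supset V$, with simple roots $\tilde\alpha_a$ $(a\in I)$ of square length $2$, together with a partition $I=I_1\sqcup\dots\sqcup I_l$ and numbers $c_a>0$. We require that the simple roots in each $I_i$ are mutually orthogonal and that
\begin{equation}\label{eq:unfolding}
\alpha_i=\sum_{a\in I_i}c_a\tilde\alpha_a,\qquad(\tilde\alpha_a,v)=c_a(\alpha_i,v)\quad(a\in I_i,\ v\in V).
\end{equation}
\end{definition}

\begin{example}\label{ex:unfoldings}
A Weyl group is an unfolding of itself. Now let $\tilde W$ be simply laced, and let $m_{ij}$ be the order of $s_is_j$. Suppose that no $I_i$ contains two adjacent nodes and that $\sum_{a\in I_i}c_a^2=1$. Suppose also that for $a\in I_i$ and $j\ne i$ the sum of the $c_b$ over the neighbours $b\in I_j$ of $a$ is $2\cos(\pi/m_{ij})\,c_a$. Then the first equation in~\eqref{eq:unfolding} defines an isometric embedding of $V$, and the second equation holds. This applies in the following cases.
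\begin{itemize}
\item $I_2(m)$ in $A_{m-1}$. Let $I_1$ and $I_2$ be the odd and the even nodes, and let $c_a$ be proportional to $\sin(a\pi/m)$.
\item $H_4$ in $E_8$. Take nodes $i,i'$ for $1\le i\le4$, with the edges of the chain $1,2,3,4',3',2',1'$ and one more edge between $3'$ and $4$. Let $I_i=\{i,i'\}$ and $c_i:c_{i'}=1:\tau$, where $\tau=2\cos(\pi/5)$. The conditions reduce to $\tau^2=\tau+1$.
\item $H_3$ in $D_6$. Delete the nodes $1$ and $1'$ in the previous case.
\end{itemize}
So every $W$ has an unfolding.
\end{example}

\begin{lemma}\label{le:unfolding}
Let $\tilde W$ be an unfolding of $W$ with roots $\tilde\Phi$. For $\beta\in\Phi$ let $\tilde\Phi_\beta$ be the set of roots whose restriction to $V$ is a positive multiple of $\beta$.
\begin{enumerate}
\item Each open chamber of $W$ lies in an open chamber of $\tilde W$, and $\tilde\Phi=\bigsqcup_\beta\tilde\Phi_\beta$.
\item The roots in $\tilde\Phi_\beta$ are mutually orthogonal, and their number depends only on the orbit $W\beta$. The product of their reflections acts on $V$ as $s_\beta$.
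\item Every outward path for $W$ becomes an outward path for $\tilde W$ when each fold along $\beta$ is replaced by simultaneous folds along the roots in $\tilde\Phi_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:unfolding}, the product of the simple reflections in $I_i$ preserves $V$ and acts on it as $s_i$. So every element of $W$ is induced by an element of $\tilde W$. The open dominant chamber of $W$ lies in that of $\tilde W$, and the statement on chambers follows. A root in $\tilde\Phi$ therefore has no zero at a regular point of $V$, so its kernel in $V$ is a mirror. This proves~1.

For~2 we may assume that $\beta=\alpha_i$. At a generic point of the corresponding face of $\kc$, the vanishing simple roots of $\tilde W$ are those in $I_i$. Hence $\tilde\Phi_\beta=\{\tilde\alpha_a\mid a\in I_i\}$. Part~3 follows from~2, because a reflection in one root of $\tilde\Phi_\beta$ does not change the pairings with the others.
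\end{proof}

\section{The support}
\label{sec:support}

For $\zeta\in V$ let $W_\zeta$ be its stabilizer, whose roots are those orthogonal to $\zeta$. For a $W$-orbit $O\subset\Phi$ put $O_\zeta=\{\beta\in O\mid(\beta,\zeta)>0\}$.

\begin{definition}\label{de:admissible}
Let $\zeta$ be conjugate to a fundamental weight and let $w_1,w_2\in W$. We call $(\zeta,w_1,w_2)$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] For each $W$-orbit $O\subset\Phi$ we have
\[
|O_\zeta\setminus w_1\Phi^+|+|O_\zeta\setminus w_2\Phi^+|+|O_\zeta\cap\Phi^+|\le|O_\zeta| .
\]
\item[(b)] There is an outward path for $W_\zeta$ whose starting point, initial direction and end lie in the interiors of $w_1\kc$, $w_2\kc$ and $\kc$ respectively.
\end{enumerate}
\end{definition}

Condition~(b) depends only on the cone $\kt(W_\zeta)$, so the following description is recursive in the rank. Together with example~\ref{ex:unfoldings} it implies theorem~\ref{th:support}.

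\begin{theorem}\label{th:inequalities}
Let $\kt'$ be the set of $(\lambda,\mu,\nu)\in\kc^3$ with
\begin{equation}\label{eq:inequality}
(\zeta,\nu)\le(\zeta,w_1\lambda+w_2\mu)
\end{equation}
for all admissible $(\zeta,w_1,w_2)$. Let $K$ be a compact connected group whose Weyl group $\tilde W$ is an unfolding of $W$. Then
\[
\kt(W)=\Horn(K)\cap V^3=\kt' .
\]
\end{theorem}

Lemmas~\ref{le:outward}, \ref{le:weyl} and~\ref{le:unfolding} give $\kt(W)\subset\Horn(K)\cap V^3$. The next lemma gives the second inclusion. It uses the familiar derivation of Horn inequalities from intersections of Schubert varieties, as in~\cite{BS00}.

\begin{lemma}\label{le:necessary}
We have $\Horn(K)\cap V^3\subset\kt'$.
\end{lemma}

\begin{proof}
Let $G$ be the complexification of $K$, and regard $\tilde V$ as a subspace of $\sqrt{-1}\,\mathfrak k\subset\mathfrak g$. Let $(\zeta,w_1,w_2)$ be admissible. Denote the starting point, the initial direction and the end of the path in~(b) by $a_1$, $a_2$ and $-a_3$. By lemma~\ref{le:unfolding} these vectors are regular for $\tilde W$, and the path is an outward path for $\tilde W_\zeta$. Apply lemma~\ref{le:weyl} to the centralizer $K_\zeta$. We obtain $A_i\in K_\zeta a_i$ with $A_1+A_2+A_3=0$.

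Let $\mathfrak u$ be the sum of the positive eigenspaces of $\ad\zeta$. The Hermitian operator $\ad A_i$ preserves $\mathfrak u$; let $\mathfrak u_i\subset\mathfrak u$ be the sum of its positive eigenspaces. The three operators add up to zero, so $\mathfrak u_1\cap\mathfrak u_2\cap\mathfrak u_3=0$. The codimension of $\mathfrak u_i$ is the number of roots of $\mathfrak u$ which are negative on $a_i$. Multiply~(a) by the cardinality of $\tilde\Phi_\beta$ for $\beta\in O$, and sum over $O$. This shows that the three codimensions add up to at most $\dim\mathfrak u$. Hence the injective map $\mathfrak u\to\bigoplus_i\mathfrak u/\mathfrak u_i$ is bijective.

Identify the orbit $Y=K\zeta$ with $G/P$, where the Lie algebra of $P$ is the sum of the nonpositive eigenspaces of $\ad\zeta$. Its tangent space at $\zeta$ is $\mathfrak u$. Let $B_i$ be the Borel subgroup given by the nonnegative eigenspaces of $\ad A_i$, and let $Y_i$ be the closure of $B_i\zeta$. The Schubert variety $Y_i$ is smooth at $\zeta$ with tangent space $\mathfrak u_i$. So the three $Y_i$ meet transversally at $\zeta$. The set of $(g_1,g_2,g_3)\in G^3$ with $\bigcap_i g_iY_i\ne\emptyset$ is Zariski closed and contains a neighbourhood of the identity. It is therefore all of $G^3$.

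Now let $(\lambda,\mu,\nu)\in\Horn(K)\cap V^3$, and put $(a_1',a_2',a_3')=(w_1\lambda,w_2\mu,-\nu)$. Choose $A_i'\in Ka_i'$ with sum zero. Write $A_i=h_ia_i$ with $h_i\in K_\zeta$, and $A_i'=g_ih_ia_i'$ with $g_i\in K$. Since $a_i'$ lies in the closed chamber of $a_i$, the element $h_ia_i'$ is dominant for $B_i$. The pairing with it therefore attains its maximum on $Y_i$ at the base point $\zeta$. So $(A_i',y)\le(a_i',\zeta)$ for $y\in g_iY_i$. At a common point $y$ of these three varieties we get $0\le\sum_i(a_i',\zeta)$, which is~\eqref{eq:inequality}.
\end{proof}

It remains to show that every facet of $\kt_{\lambda\mu}$ inside the chamber is admissible. No group is available for this step, so we vary paths directly. We need two facts about dihedral groups. For a regular point $p$ write $y\to y'$ if $y'=s_\beta y$ for a root $\beta$ with $(\beta,y)<0<(\beta,p)$.

\begin{lemma}\label{le:dihedral}
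Let $p$ and $y$ be regular, and let $D$ be the dihedral group generated by the reflections in all roots of a plane spanned by roots. All arrows below refer to $D$.
\begin{enumerate}
\item If $y\to y'\to y''$, there is a chain $y\to z\to y''$ such that the segment $[y',z]$ crosses the open segment $(y,y'')$.
\item Let $y\to y'=s_\gamma y$. Suppose that a mirror of $D$ other than that of $\gamma$ separates $y$ from $s_\gamma y$ and $p$ from $s_\gamma p$. Then there are chains $y\to z\to z'\to y'$ with $z$ strictly on either side of the line through $y$ and $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|D|=2n$. The orbit $Dy$ consists of $2n$ points on a circle. Let $\delta(z)$ be the number of mirrors of $D$ which separate $z$ from $p$. Around the circle it takes the values $0,1,\dots,n,n-1,\dots,1$. We have $z\to z'$ exactly when $\delta(z)-\delta(z')$ is positive and odd. For $0<e<n$, the two points with $\delta=e$ separate the points with $\delta>e$ from those with $\delta<e$. In~1 we can therefore take for $z$ the second point with $\delta(z)=\delta(y')$.

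For~2, number the chambers of $D$ on the side of $p$ of the mirror of $\gamma$ consecutively from $1$ to $n$. Let $p$ lie in chamber $a$ and $y'$ in chamber $b$. The hypothesis gives $1<a,b<n$. We have $\delta(y')=|a-b|$ and $\delta(y)=\min\{a+b-1,\,2n+1-a-b\}$, so $\delta(y)-\delta(y')\ge3$. Take for $z$ either point with $\delta=\delta(y)-1$, and for $z'$ a point with $\delta=\delta(y)-2$.
\end{proof}

\begin{lemma}\label{le:facet}
Let $\lambda,\mu,\nu\in\kc$ be regular. Suppose that near $\nu$ the set $\kt_{\lambda\mu}$ coincides with a half-space $\{y\mid(\zeta,y)\le(\zeta,\nu)\}$. Then, after scaling $\zeta$ by a positive number, there is an admissible triple $(\zeta,w_1,w_2)$ for which~\eqref{eq:inequality} is an equality.
\end{lemma}

\begin{proof}
Put $f=(\zeta,\cdot)$. All paths below start in $W\lambda$ and have directions in $W\mu$. Consider an outward path with positive levels which ends at a local maximum of $f$ on $\kt_{\lambda\mu}$ in the interior of $\kc$. Moving a small amount of duration from one direction to another shows that
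\begin{equation}\label{eq:optimal}
f(v_i)\le f(v_j)\quad\text{for all $i$ and all $j$ with $d_j>0$.}
\end{equation}

\emph{Step 1: a path for $W_\zeta$.} Among the outward paths ending at $\nu$ take those with the least number $m$ of folds, and among these one for which $\sum_jf(v_j)$ is maximal. By minimality all levels are positive and $d_0,d_m>0$. We claim that $f(v_j)$ does not depend on $j$.

Otherwise, let $j$ be the first index at which $f(v_j)$ is minimal. By~\eqref{eq:optimal} we have $d_j=0$, hence $0<j<m$ and $f(v_{j-1})>f(v_j)\le f(v_{j+1})$. The roots $\beta_j$ and $\beta_{j+1}$ are both positive at $p_j=p_{j+1}$ and have opposite signs on $v_j$. So they span a plane. Apply lemma~\ref{le:dihedral}.1 with a regular point close to $p_j$. It gives a chain $v_{j-1}\to z\to v_{j+1}$ whose levels at $p_j$ are nonnegative. On the open segment $(v_{j-1},v_{j+1})$ we have $f>f(v_j)$, so $f(z)>f(v_j)$. Replacing $v_j$ by $z$ contradicts the choice of the path.

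Thus all $\beta_j$ are orthogonal to $\zeta$. Write $p_0=w_1\lambda$ and $v_0=w_2\mu$. Then~(b) holds and~\eqref{eq:inequality} is an equality. The same argument applies to all points of the boundary hyperplane near $\nu$. So an open part of this hyperplane is covered by finitely many translates of the span of the roots of $W_\zeta$. Hence $W_\zeta$ has rank $l-1$, and a positive multiple of $\zeta$ is conjugate to a fundamental weight.

\emph{Step 2: forbidden signs.} Change the durations slightly, so that they are all positive and all $p_j$ are regular. This is possible because the $v_j$ are regular. The end, which we still call $\nu$, stays on the boundary hyperplane. Let $p(u)$, $0\le u\le1$, be the path and $v(u)$ its direction. For a root $\beta$ with $f(\beta)>0$, none of the following can occur.
\begin{enumerate}
\item[(i)] $(\beta,p_0)<0$ and $(\beta,v_0)<0$.
\item[(ii)] $(\beta,\nu)>0>(\beta,v_m)$.
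\item[(iii)] $(\beta,p(u))$ passes from negative to positive values between two folds.
\item[(iv)] At a fold along $\gamma$, at the point $p$ and with incoming direction $v$, we have $(\beta,p)<0<(\beta,s_\gamma p)$ and $(\beta,v)>0>(\beta,s_\gamma v)$.
\end{enumerate}
In case~(i) put the direction $s_\beta v_0$ in front, with duration zero and with a fold along $-\beta$. In case~(ii) append the direction $s_\beta v_m$, with duration zero and with a fold along $\beta$. Both paths violate~\eqref{eq:optimal}.

In case~(iii) reflect in $H_{\beta,-\varepsilon}$ the part of the path which follows the moment, just before the crossing, at which $(\beta,p(u))=-\varepsilon$. This creates a fold along $-\beta$ of level $\varepsilon$. Then apply $s_\beta$ to the whole path. The final part has now been translated by $\varepsilon\beta$, so its levels remain positive for small $\varepsilon$. We get $\nu+\varepsilon\beta\in\kt_{\lambda\mu}$, a contradiction.

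In case~(iv) apply lemma~\ref{le:dihedral}.2 to the plane of $\beta$ and $\gamma$. The function $f$ is constant on the line through $v$ and $s_\gamma v$, but it does not vanish on this plane. So one of the two chains has $f(z)>f(v)$. Inserting it with zero durations violates~\eqref{eq:optimal}.

\emph{Step 3: counting.} Fix an orbit $O$. The set $O_\zeta$ is stable under $W_\zeta$. Put
\[
g(u)=\big|\{\beta\in O_\zeta\mid(\beta,p(u))<0<(\beta,v(u))\}\big| .
\]
By~(iii) the function $g$ does not decrease between folds. A fold along $\gamma$ exchanges the slopes of $\beta$ and $\beta'=s_\gamma\beta$. The contribution of this pair to $g$ drops by
\[
\big([(\beta,p)<0]-[(\beta',p)<0]\big)\big([(\beta,v)>0]-[(\beta',v)>0]\big),
\]
where the brackets denote truth values. By~(iv) this number is not positive. Hence $g(0)\le g(1)$.

By~(i) we have $g(0)=|O_\zeta\setminus w_1\Phi^+|$. The roots in $O_\zeta$ which are negative on $v_m$ number $|O_\zeta\setminus w_2\Phi^+|$, since $v_m\in W_\zeta v_0$. By~(ii) they are all negative on $\nu$. The other roots in $O_\zeta$ which are negative on $\nu$ are counted by $g(1)$. So
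\[
|O_\zeta|-|O_\zeta\cap\Phi^+|=g(1)+|O_\zeta\setminus w_2\Phi^+|\ge|O_\zeta\setminus w_1\Phi^+|+|O_\zeta\setminus w_2\Phi^+| ,
\]
which is~(a).
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:inequalities}]
We have to show that $\kt'\subset\kt(W)$. Let $\lambda$ and $\mu$ be regular, and put $Q=\{\nu\mid(\lambda,\mu,\nu)\in\kt'\}$. This convex set contains $\kt_{\lambda\mu}$. The latter has interior points: start at $\lambda$ and use the directions $s_l\cdots s_1\mu,\ \dots,\ s_1\mu,\ \mu$, all but the last for a short time.

Suppose that $Q\ne\kt_{\lambda\mu}$. Since $\kt_{\lambda\mu}$ is closed, it misses an open subset of $Q$. By lemma~\ref{le:outward} it is a union of cells of a finite hyperplane arrangement. Take a generic segment from an interior point of $\kt_{\lambda\mu}$ to this open set. At some point $\nu$ it passes through a facet, from a cell of dimension $l$ in $\kt_{\lambda\mu}$ to one outside. The point $\nu$ is interior to $Q$, hence regular, and lemma~\ref{le:facet} applies to it. So one of the inequalities defining $Q$ is an equality at an interior point of $Q$, which is absurd.

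Finally, $\kt'$ is a convex cone containing $(\rho,\rho,2\rho)$. The triples with $\lambda$ and $\mu$ regular are therefore dense in it, and $\kt(W)$ is closed.
\end{proof}

\begin{proof}[Proof of corollary~\ref{co:maximal}]
The weight of a gallery in $\Gamma_\lambda$ lies in the convex hull of $W\lambda$, and each point of $W\lambda$ carries positive mass. If $\kappa$ lies deep in $\kc$, translation by $\kappa$ identifies $\Gamma_\lambda$ with $\Gamma_{\kappa,\lambda}$. So the support in~1 is $\kt_{\kappa\lambda}-\kappa$, which is convex. This proves~1.

For~2 let all $k_\alpha$ equal $k$. By~\eqref{eq:defP}, $P_\nu$ is a polynomial in $k$ of degree at most $N$, and the coefficient of $k^N$ is $S_\nu/|W|$. Comparing the coefficients of $k^N$ in theorem~\ref{th:L} and of $k^{2N}$ in theorem~\ref{th:C} gives the two formulas.

To find the support, take any confined gallery $p$ and count its bounces as folds. Insert directions of duration zero to obtain a maximal Bruhat chain from $w_0\mu$ to $\mu$. Then multiply all folding times by $1-\varepsilon$. Up to time $1-\varepsilon$ the new path runs through $\varepsilon\lambda+(1-\varepsilon)p$, and afterwards it has direction $\mu$. So it stays in the interior of $\kc$. All nearby choices of distinct folding times in $(0,1)$ give maximal confined galleries, and their weights are close to $p(1)$.
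\end{proof}

\begin{example}
Let $W=I_2(m)$, and let $y_1,\dots,y_m$ be the orbit of the first fundamental weight, so the vertices of a regular $m$-gon. Up to a common factor they are the restrictions to $V$ of the weights of the standard representation of $SU(m)$. Hence $P_\nu$ occurs in $P_\lambda P_\mu$ if and only if there are Hermitian $m\times m$ matrices $A$ and $B$ such that $A$, $B$ and $A+B$ have the eigenvalues $(\lambda,y_j)$, $(\mu,y_j)$ and $(\nu,y_j)$ respectively, $1\le j\le m$.
\end{example}

\begin{remark}
Let $K$ be simple and simply laced with Coxeter number $h\ge3$. The bipartition of its diagram and the Perron--Frobenius vector satisfy the conditions of example~\ref{ex:unfoldings} for $I_2(h)$, and $V$ is then the Coxeter plane. By theorem~\ref{th:inequalities}, the part of $\Horn(K)$ with all three weights in this plane depends only on $h$.
\end{remark}

\end{document}
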